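# Spectrum and survival law of an intermittent repeller in weak noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Additive noise turns the power law escape from an intermittent repeller into an exponential one. For the open intermittent map with Gaussian noise of strength σ, we prove that the leading Perron–Frobenius eigenvalues are real and simple, and we find their exact asymptotics, which depend on the boundary condition. With absorbing boundaries we obtain one formula for the survival fraction that holds through the power law, crossover and exponential regimes. With natural boundaries and intermittency exponent below two, the eigenvalues fill the segment [0,1] according to a Weyl law with an explicit density of order σ^(−2/3).

---

Electrons in a ballistic microstructure and rays in a leaky billiard reveal their dynamics through the rate at which they leave [1]. Hyperbolic motion empties a cavity exponentially, whereas a marginally stable orbit detains its neighbours and produces a power law tail. For open intermittent maps this tail was derived by Dahlqvist [2] and established rigorously by Demers and Fernandez [3], and conditional limit laws have followed [4]. Its spectral counterpart is a continuous spectrum [0,1], which Rugh [5] established for analytic maps.

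Biswas [6] added weak Gaussian noise to Dahlqvist's map and pointed out that the spectrum then becomes discrete. He found closely spaced eigenvalues numerically, and suggested that they are remnants of the continuum. The time on which noise overcomes a neutral fixed point has long been estimated through a Langevin approximation [7,8]. For the Langevin equation itself, Giacomin and Merle [9] proved that the rescaled exit time converges, with a tail governed by a Schrödinger operator. The scaling exponent and the type of operator that appear below are therefore known from the diffusion problem.

A repeller, however, evolves in discrete time and reinjects particles that have left the fixed point. Its evolution operator is not self-adjoint, and its escape rate involves the limit of infinite time at fixed noise. We ask: *what are the eigenvalues of the noisy repeller, and how does its power law give way to an exponential?* We know of no earlier proof of the weak noise asymptotics of these eigenvalues, of a survival formula uniform in time, or of an eigenvalue count. We give all three.

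Let $s>0$, $p>1$ and $b=2^sp$. The map of [6] is

$$f(x)=\begin{cases}x+v(x),&x<1/2,\\ 2x-1,&x\ge 1/2,\end{cases}\qquad v(x)=\begin{cases}x^3,&x<0,\\ bx^{1+s},&x\ge0.\end{cases}$$

Trajectories obey $x_{n+1}=f(x_n)+\sigma\xi_n$ with independent standard Gaussians $\xi_n$, and are removed on leaving $I=[-a,1+a]$. Densities evolve under the compact operator

$$\mathcal L\phi(x)=\int_I G(x-f(y))\,\phi(y)\,dy,\qquad x\in I,$$

where $G$ denotes the centred Gaussian of variance $\sigma^2$, and also convolution with it.

Two boundary conditions occur in [6]. Escape is defined there as leaving $[0,1]$. This is the case $a=0$, which we call *absorbing*. Densities, on the other hand, are defined on the whole line. We truncate the line, as a matrix discretization must, and call the case $0<a<\min\{1,(p-1)/2\}$ *natural*. The limits below do not depend on the value of $a>0$.

Put $\ell_+=(\sigma^2/b)^{1/(2+s)}$. Define a length $\ell$, an interval $Y$ and a drift $w$ as follows.

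| Case | $\ell$ | $Y$ | $w(y)$ |
|---|---|---|---|
| $a=0$; or $a>0$, $s>2$ | $\ell_+$ | $(0,\infty)$ | $y^{1+s}$ |
| $a>0$, $s<2$ | $\sigma^{1/2}$ | $(-\infty,0)$ | $y^3$ |
| $a>0$, $s=2$ | $\sigma^{1/2}$ | $\mathbb R$ | $v(y)$ |

Let $h=\sigma^2/\ell^2$. Thus $h=b\ell^s=b^{2/(2+s)}\sigma^{2s/(2+s)}$ in the first case, and $h=\sigma$ in the others. The operator

$$H=-\tfrac12\,\partial_y^2+\tfrac12\,(w^2+w')$$

on $L^2(Y)$, with a Dirichlet condition at any finite endpoint, has simple eigenvalues $0<\mu_0<\mu_1<\cdots\to\infty$.

**Theorem 1.** *Let $M>0$ differ from every $\mu_k$. For small $\sigma$, the spectrum of $\mathcal L$ in $|\Lambda|\ge1-Mh$ consists of one eigenvalue $\Lambda_k$ for each $\mu_k<M$. These eigenvalues are real and algebraically simple, and*

$$\Lambda_k=1-h\mu_k+o(h),\qquad\sigma\to0.$$

The escape rate is therefore asymptotic to $\mu_0h$, and the transition time $1/\ln(\Lambda_0/\Lambda_1)$ of [6] is asymptotic to $1/[(\mu_1-\mu_0)h]$. The eigenvalues move with a power of $\sigma$ smaller than two, in place of the quadratic dependence suggested by the perturbative argument in [6].

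For natural boundaries and $s<2$, the leading order depends on neither $s$ nor $p$, because the cubic branch is the flatter one. Dropping the term $y^6$ from $H$ gives $\mu_0>2.59$, and the trial function $ye^{-4y^2/3}$ gives $\mu_0<3.19$. At $\sigma=0.002$ this puts $\mu_0h$ between $0.0051$ and $0.0064$. The values of $1-\Lambda_0$ tabulated in [6] for $s=0.5,\,0.7,\,0.9$ are $0.0053,\,0.0049,\,0.0045$. They are of this size and vary little with $s$.

We prove Theorem 1 by treating the neutral branch first and then restoring the reinjection. Write $\mathcal L=\mathcal L_0+\mathcal L_1$, where the two terms integrate over $y<1/2$ and $y\ge1/2$. Throughout, $\sigma$ is small and $C,c$ are positive constants independent of it. The symbols $\|\cdot\|$ and $\|\cdot\|_2$ refer to $L^\infty$ and $L^2$, and $n_0=\lceil1/h\rceil$.

Fix $M$ and a small $\varepsilon>0$. Let $B_k$ be the open disc of radius $\varepsilon h$ about $1-h\mu_k$, and put

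$$Z=\{|\lambda|\ge1-Mh\}\setminus\bigcup_{\mu_k<M}B_k .$$

Let $V(x)=\int_0^xv$. Completing the square shows that $K=e^{-V/\sigma^2}\mathcal L_0e^{V/\sigma^2}$ has the kernel

$$K(x,y)=1_I(x)\,G(x-y)\,m(y)\,e^{-D(x,y)/\sigma^2},\tag{1}$$

where

$$m=1_{[-a,1/2)}\,e^{-v^2/2\sigma^2},\qquad D(x,y)=V(x)-V(y)-v(y)(x-y).$$

Since $V$ is convex, $D\ge0$. Hence $0\le K(x,y)\le G(x-y)m(y)$, and $K$ is a contraction on $L^2(\mathbb R)$.

**Lemma 1.** *For $\lambda\in Z$ we have $\|(\lambda-K)^{-1}\|_2\le C/h$. Each $B_k$ with $\mu_k<M$ contains exactly one eigenvalue of $K$, counted with multiplicity. If $a=0$ and lengths are measured in units of $\ell$, then $K^n\to e^{-tH}$ strongly on $L^2(Y)$ when $hn\to t$.*

*Proof.* For $u\in L^2$ put $\eta=\|u\|_2^2-|\langle Ku,u\rangle|$. The kernel of $G-K$ is nonnegative, so

$$|\langle(G-K)u,u\rangle|\le\langle(G-K)|u|,|u|\rangle\le\eta .$$

The operator $G$ is a positive semidefinite contraction, and $\|Ku\|_2\le\|mu\|_2$. It follows that

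$$\langle(1-G)u,u\rangle\le2\eta,\qquad\int(1-m^2)|u|^2\le2\eta,\qquad|\langle(1-K)u,u\rangle|\le3\eta.\tag{2}$$

Now measure lengths in units of $\ell$, so that $G$ has variance $h$. The rescaled drift $v(\ell y)/h\ell$ equals $w$ on $Y$. For $a>0$ its modulus diverges outside $\overline Y$, and for $a=0$ we have $m=0$ there. Thus $(1-m^2)/h$ tends to $w^2$ on $Y$ and to $+\infty$ outside $\overline Y$. The Fourier multiplier of $(1-G)/h$ tends to $q^2/2$. Both functions are nondecreasing with distance from the origin.

By (2), a bounded family with $\eta=O(h)$ is therefore tight in both position and frequency as $\sigma\to0$, and so is precompact in $L^2$. By Fatou's lemma, every limit $u$ lies in $H^1(\mathbb R)$, vanishes outside $Y$, and has $wu\in L^2$. This is the form domain of $H$.

Put $H_\sigma=(1-K)/h$. For $\chi\in C_c^\infty(Y)$, formula (1) gives

$$K^*\chi(y)=m(y)\,\mathbb E\big[\chi(y+\sqrt h\,\xi)\,e^{-hw'(y)\xi^2/2+o(h)}\big]$$

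near the support of $\chi$, and an exponentially small function elsewhere. Taylor expansion gives $H_\sigma^*\chi\to H\chi$ in $L^2$.

Suppose that $F_\sigma\to F$ weakly, and let $u_\sigma=(1+H_\sigma)^{-1}F_\sigma$. This family is bounded and has $\eta\le h\,\mathrm{Re}\langle H_\sigma u_\sigma,u_\sigma\rangle=O(h)$. Any limit $u$ satisfies $\langle u,(1+H)\chi\rangle=\langle F,\chi\rangle$. Since $C_c^\infty(Y)$ is a form core, $u_\sigma\to(1+H)^{-1}1_YF$ strongly. The limit operator is compact, so the resolvents converge in norm.

Norm convergence gives the eigenvalue count, and the resolvent bound on the part of $Z$ where $|\lambda-1|\le(3M+4)h$. By (2), each point $\zeta$ of the numerical range of $K$ obeys $|1-\zeta|\le3(1-|\zeta|)$. For $\lambda\in Z$ this implies $|\lambda-1|\le4|\lambda-\zeta|+3Mh$. The rest of $Z$ is thus at distance at least $h$ from the numerical range, and the bound holds there too.

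The last assertion follows from resolvent convergence by the discrete Trotter–Kato theorem [10]. ∎

The weight $e^{V/\sigma^2}$ is exponentially large where reinjection occurs, so we need unweighted estimates as well. Let $g$ be the inverse of $x+v(x)$ on $\mathbb R$, so that $0<g'\le1$. Then

$$\mathcal L_0\phi(x)=\mathbb E\big[g'(x-\sigma\xi)\,(1_{[-a,1/2)}\phi)(g(x-\sigma\xi))\big],\tag{3}$$

and $\|\mathcal L_0\|\le1$. Fix $\gamma$ with $\max\{s,1+s/2\}<\gamma<1+s$, and put $\beta=\gamma/s$. In all three cases,

$$\beta>\max\{1,1/s\},\qquad\ell_+^\gamma/h\to0.\tag{4}$$

**Lemma 2.** *For $n\ge1$ and $x>0$,*

$$\mathcal L_0^n1(x)\le\min\{1,\;C(n^{-\beta}+\ell_+^\gamma)\,x^{-\gamma}\}.\tag{5}$$

*Moreover $\|(\lambda-\mathcal L_0)^{-1}\|\le C/h$ on $Z$.*

*Proof.* Let $\omega(x)=x^{-\gamma}e^{N_0x}$ for $x>0$, and $\omega=\infty$ otherwise. With $y=g(x)$ and $u=by^s$,

$$\ln\frac{g'(x)\,\omega(y)}{\omega(x)}=\gamma\ln(1+u)-\ln\big(1+(1+s)u\big)-N_0yu .$$

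This is at most $-cu$ for small $y$, because $\gamma<1+s$. It is at most $-cu$ for the remaining $y$ if $N_0$ is large. After decreasing $c$, we have $g'\,\omega\circ g\le(1-2cx^s)\,\omega$ on $(0,3]$.

Let $\delta\ge\ell_+$ and $0<x\le2$, and apply (3) to $\min\{1,\delta^\gamma\omega\}$. On the event $|\sigma\xi|\le x/2$, expand $(1-2cx^s)\omega$ to second order. The linear term cancels by symmetry, and the error is at most $C\sigma^2x^{-2}\delta^\gamma\omega(x)$. The complementary event has probability at most $C(\sigma/x)^{2+\gamma}$, which obeys the same bound. Since $\sigma^2x^{-2}=bx^s(\ell_+/x)^{2+s}$, we obtain for large $N$

$$\mathcal L_0\min\{1,\delta^\gamma\omega\}(x)\le(1-cx^s)\,\delta^\gamma\omega(x),\qquad x\ge N\ell_+.\tag{6}$$

Put $\delta_n=N\max\{\ell_+,n^{-1/s}\}$, with $N\ge2$ and $cN^s\ge\beta$. We claim that $\mathcal L_0^n1\le\min\{1,\delta_n^\gamma\omega\}$. This is trivial for $n=1$, and the induction step is trivial at points $x\le\delta_{n+1}$. For $x>\delta_{n+1}$ the step follows from (6), because

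$$1-cx^s\le1-\frac{\beta}{n+1}\le(\delta_{n+1}/\delta_n)^\gamma .$$

This proves (5).

The function $g'$ decreases away from the origin on each side, so (3) gives $\mathcal L_01\le(1+g')/2\le1-cv'$ on $I$. Let $(\lambda-\mathcal L_0)\phi=F$ with $\|F\|\le1$. Where $cv'\ge(M+1)h$, we have

$$(1-Mh)|\phi|\le1+\big(1-(M+1)h\big)\|\phi\| .$$

If the supremum of $|\phi|$ is approached in this region, then $\|\phi\|\le1/h$.

In the remaining region $|x|\le C\ell$, and so $V\le x^2v'/2\le C\sigma^2$. Put $u=e^{-V/\sigma^2}\phi$. Since $\int_Ie^{-2V/\sigma^2}\le C\ell$, Lemma 1 gives $\|u\|_2\le C\ell^{1/2}/h$. Now write

$$\phi=\sum_{j<n_0}\lambda^{-j-1}\mathcal L_0^jF+\lambda^{-n_0}e^{V/\sigma^2}K^{n_0}u .$$

The kernel of $K^{n_0}$ is dominated by the Gaussian $G^{n_0}$, whose width is comparable to $\ell$. Hence $|K^{n_0}u|\le C\ell^{-1/2}\|u\|_2$, and both terms are $O(1/h)$ in this region. ∎

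We next group the steps of a trajectory into returns $Q_j=\mathcal L_1\mathcal L_0^j$, as in operator renewal theory [11]. Since $\|\mathcal L_1\phi\|\le\frac12\sup_{x\ge1/2}|\phi|$, estimate (5) gives

$$\|Q_j\|\le C\big((1+j)^{-\beta}+\ell_+^\gamma\big).\tag{7}$$

The noiseless counterparts on $[0,\infty)$ are

$$\mathcal P_0\phi=g'\,\phi\circ g,\qquad\mathcal P_1\phi(x)=\tfrac12\phi\big(\tfrac{1+x}2\big),\qquad\mathcal R=\sum_{j\ge0}\mathcal P_1\mathcal P_0^j .$$

**Lemma 3.** *The numbers $\mathcal R^k1(0)$ decay exponentially in $k$. For each $T>0$ there is $\vartheta<1$ such that, for small $\sigma$ and all $k$,*

$$\Sigma_k:=\sum_{0\le j_1,\dots,j_k\le T/h}(1-Mh)^{-\sum(j_i+1)}\,\|Q_{j_k}\cdots Q_{j_1}\|\le C\vartheta^k .$$

*Proof.* Following Liverani, Saussol and Vaienti [12], consider the cone of nonnegative, nonincreasing $\phi$ on $[0,1]$ for which $x^{1+s}\phi$ is nondecreasing. Both $\mathcal P_i$ preserve it, because $g$ is concave and both $(1+u)^{1+s}/(1+(1+s)u)$ and $x/(1+x)$ are increasing.

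For $\phi$ in the cone put $\Phi=\sum_j\mathcal P_0^j\phi$. Telescoping gives $\int_{g(1)}^1\Phi=\int_0^1\phi$. Since $p>1$, we have $g(1)<1/2$. As $\Phi$ is nonincreasing,

$$\int_0^1\mathcal R\phi=\int_{1/2}^1\Phi\le\vartheta_0\int_0^1\phi,\qquad\vartheta_0=\frac1{2-2g(1)}<1 .$$

Also $\mathcal R\phi(0)=\Phi(1/2)/2\le2^s\Phi(1)\le2^{s+1}\int_0^1\mathcal R\phi$. Therefore $\mathcal R^k1(0)\le2^{s+1}\vartheta_0^k$.

Extend continuous, nonnegative, nonincreasing functions on $[0,\infty)$ to the negative axis by their value at $0$. For such functions, $\mathcal L_i\phi\le G(\mathcal P_i\phi)\le\mathcal P_i\phi+o(1)$ uniformly. For fixed indices it follows that

$$\limsup_{\sigma\to0}\|Q_{j_k}\cdots Q_{j_1}\|\le(\mathcal P_1\mathcal P_0^{j_k}\cdots\mathcal P_1\mathcal P_0^{j_1}1)(0).$$

By (4) and (7), the terms of $\Sigma_k$ with some $j_i>J$ total at most $C_kJ^{1-\beta}+o(1)$. Hence $\limsup\Sigma_k\le2^{s+1}\vartheta_0^k$ for each $k$. Choose one $k$ for which this is below $1/2$, and use $\Sigma_{k+k'}\le\Sigma_k\Sigma_{k'}$. ∎

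*Proof of Theorem 1.* For $\lambda\in Z$, put

$$R(\lambda)=\mathcal L_1(\lambda-\mathcal L_0)^{-1}=\sum_{j<n_0}\lambda^{-j-1}Q_j+\lambda^{-n_0}Q_{n_0}(\lambda-\mathcal L_0)^{-1}.$$

By Lemma 2, (4) and (7), the last term has norm $O\big((h^\beta+\ell_+^\gamma)/h\big)=o(1)$. Lemma 3 then gives $\|R\|\le C$, and $\|R^k\|\le1/2$ for some fixed $k$. Since $\lambda-\mathcal L_0-t\mathcal L_1=(1-tR)(\lambda-\mathcal L_0)$,

$$\|(\lambda-\mathcal L_0-t\mathcal L_1)^{-1}\|\le C/h,\qquad\lambda\in Z,\quad0\le t\le1.\tag{8}$$

Thus $\mathcal L$ has no spectrum in $Z$, and the rank of the spectral projection for each $B_k$ is independent of $t$. This rank is one at $t=0$, by Lemma 1. The single eigenvalue in $B_k$ is real because $\mathcal L$ is a real operator. Finally, $\varepsilon$ was arbitrarily small. ∎

We now turn to the survival fraction for absorbing boundaries and a uniform initial density, $\Gamma(n)=\int_0^1\mathcal L^n1$. Put $W(y)=y^{2+s}/(2+s)$ and

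$$S(t)=\int_0^\infty e^{W}\big(e^{-tH}e^{-W}\big)\,dy .$$

The integrand solves the Fokker–Planck equation $\partial_t\phi=\frac12\phi''-(y^{1+s}\phi)'$, with initial value $1$ and absorption at $0$. The function $S$ depends only on $s$.

Reinjection enters through the single number

$$\rho=\sum_{k\ge0}\mathcal R^k1(0)=\sum_x\frac1{(f^{n(x)})'(x)},$$

which is finite by Lemma 3. The last sum runs over the points whose noiseless orbit lands on $0$, and $n(x)\ge0$ is the time of first arrival.

**Theorem 2.** *Let $a=0$. As $\sigma\to0$ and $n\to\infty$, at any relative speed,*

$$\Gamma(n)=(1+o(1))\;\rho\,\ell\,S(hn)\,\big(e^{h\mu_0}\Lambda_0\big)^n.\tag{9}$$

*The function $S$ is positive and continuous on $(0,\infty)$. It satisfies $S(t)\sim(st)^{-1/s}$ as $t\to0$, and $S(t)\sim S_\infty e^{-\mu_0t}$ as $t\to\infty$, with $0<S_\infty<\infty$.*

For $hn\ll1$, formula (9) is the noiseless power law $\rho(sbn)^{-1/s}$. For $hn\gg1$ it is the exponential $\rho S_\infty\ell\Lambda_0^n$. The last factor in (9) tends to one whenever $hn$ is bounded, so in the crossover region the survival curves for all weak noise strengths and all $p$ collapse onto $S$.

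*Proof.* By passing to subsequences, we may assume that $hn$ tends to $0$, to a finite $t>0$, or to $\infty$.

Suppose first that $n\le T/h$. Splitting at the last reinjection gives

$$\Gamma(n)=\sum_{j=0}^n\int_0^1\mathcal L_0^{n-j}U_j1,$$

where $U_0=1$ and $U_j$ is the sum of all products $Q_{j_k}\cdots Q_{j_1}$ with $\sum(j_i+1)=j$. In each product, some factor has $j_i+1\ge j/k$. Apply (7) to that factor, noting that $\ell^\gamma=(h/b)^\beta$, and apply Lemma 3 to the products on either side of it. This gives

$$\|U_j\|\le C\sum_kk\,(j/k)^{-\beta}\vartheta^k\le Cj^{-\beta}.$$

Since $\gamma>1$, estimate (5) gives $\int_0^1\mathcal L_0^n1\le C(1+n)^{-1/s}$. Separating $j\le n/2$ from $j>n/2$ and using (4), we find that the terms with $j>J$ contribute at most

$$Cn^{-1/s}\big(J^{1-\beta}+o(1)\big).\tag{10}$$

It therefore suffices to treat each fixed $j$.

If $x\to0$ and $x/\sigma\to\infty$, then $U_j1(x)\to\rho_j$, where $\rho_j$ is the part of $\rho$ with $n(x)=j$. Indeed, for $j\ge1$ the first backward step lands just to the right of $1/2$ with probability tending to one. All further preimages of $1/2$ lie in the interiors of the branches.

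*Case $hn\to0$.* Put $\delta=(bn)^{-1/s}$. Iterating (3) leads to the chain $X_{k+1}=g(X_k-\sigma\xi_{k+1})$ with $X_0=\delta y$, and to the weight $\prod_k(1+v'(X_k))^{-1}$.

Let $\Xi_k=\sigma(\xi_1+\dots+\xi_k)$ and $\Xi=\max_{k\le n}|\Xi_k|$. As $g$ is increasing and 1-Lipschitz, induction gives $|X_k+\Xi_k-g^k(X_0)|\le\Xi$. Moreover $\Xi/\delta\to0$ in probability, because $\sigma\sqrt n/\delta=(hn)^{1/2+1/s}$.

The recursion for $g^k(X_0)/\delta$ is an Euler scheme of step $1/n$ for $\dot y=-y^{1+s}$. Hence $X_k/\delta$ follows $(y^{-s}+sk/n)^{-1/s}$ uniformly in probability. The chain stays in $(0,1/2)$ with probability tending to one, and its weight, which is bounded by one, tends to $(1+sy^s)^{-1-1/s}$. Dominated convergence, justified by (5), gives

$$\delta^{-1}\int_0^1\mathcal L_0^{n-j}U_j1\;\to\;\rho_j\int_0^\infty(1+sy^s)^{-1-1/s}dy=\rho_j\,s^{-1/s}.$$

With (10), this proves $\Gamma(n)\sim\rho(sbn)^{-1/s}$.

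*Case $hn\to t$.* By Lemma 1, $(\mathcal L_0^{n-j}U_j1)(\ell y)$ converges to $\rho_je^We^{-tH}e^{-W}$ locally in $L^2$. By (5), it is dominated by $C\min\{1,y^{-\gamma}\}$, locally uniformly in $t>0$. So $S$ is finite and continuous, and (10) gives

$$\Gamma(n)/\ell\to\rho S(t).\tag{11}$$

Let $t\to0$, and choose $\sigma$ so small for each $t$ that the ratio of the two sides of (11) tends to one. Comparison with the first case gives $S(t)\sim(st)^{-1/s}$. Also $e^W\ge c\psi_0$, where $\psi_0>0$ is the ground state of $H$, and so $S(t)\ge ce^{-\mu_0t}$. Formula (9) now follows in the first two cases from Theorem 1.

*Case $hn\to\infty$.* Take $\mu_0<M<\mu_1$ and $r=1-Mh$. Let $\Pi$ be the spectral projection of $\mathcal L$ for $\Lambda_0$, and put $\alpha_\sigma=\ell^{-1}\int_0^1\Pi1$. A direct use of (8) would lose a factor $1/h$, which we recover by averaging over time.

For $h\le\tau\le1$, let $k=\lceil\tau/h\rceil$ and $P(\lambda)=\big(k^{-1}\sum_{j<k}\lambda^j\big)^2$. By Parseval's identity, the mean of $|P|$ on $|\lambda|=r$ is at most $1/k$. Cauchy's formula and (8) give

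$$\|\mathcal L^nP(\mathcal L)(1-\Pi)\|\le Cr^n/\tau .$$

By positivity and (11), $|\int\mathcal L^{n_0}\psi|\le\Gamma(n_0)\|\psi\|\le C\ell\|\psi\|$. Hence, for $n\ge n_0$,

$$\overline\Gamma(n):=\int_0^1\mathcal L^nP(\mathcal L)1=\ell\,\alpha_\sigma\Lambda_0^nP(\Lambda_0)+O(\ell r^n/\tau).$$

As $\Gamma$ is nonincreasing, $\overline\Gamma(n)\le\Gamma(n)\le\overline\Gamma(n-2k)$. Both $P(\Lambda_0)$ and $\Lambda_0^{-2k}$ equal $1+O(\tau)$. For $hn\ge6$ we conclude that

$$\left|\frac{\Gamma(n)}{\ell\Lambda_0^n}-\alpha_\sigma\right|\le C\tau|\alpha_\sigma|+\frac C\tau\,e^{-chn}.\tag{12}$$

Apply (12) with small $\tau$ and $hn\to t$, and use (11). This shows that $\alpha_\sigma$ is bounded, and that each of its limit points lies within $C\tau+C\tau^{-1}e^{-ct}$ of $\rho S(t)e^{\mu_0t}$. Let $t\to\infty$ and then $\tau\to0$. It follows that $S(t)e^{\mu_0t}$ has a finite limit $S_\infty$, and that $\alpha_\sigma\to\rho S_\infty$. The limit is positive by the lower bound on $S$. Now (12) gives (9) when $hn\to\infty$. ∎

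Theorems 1 and 2 involve only the eigenvalues within $O(h)$ of unity. To see whether the eigenvalues rebuild the continuum, as suggested in [6], we must count those at a finite distance from it. We do this for natural boundaries and $s<2$, which includes all the exponents considered there. Put

$$\kappa=\frac1\pi\int_0^{2^{1/6}}\sqrt{2-y^6}\,dy\approx0.460 .$$

**Theorem 3.** *Let $a>0$ and $s<2$, and count the eigenvalues $\Lambda$ of $\mathcal L$ with algebraic multiplicity. Then*

$$\sum(\mathrm{Im}\,\Lambda)^2\le C\sigma^{-s/(1+s)}=o(\sigma^{-2/3}).$$

*For every continuous $F$ on $\mathbb C$ that vanishes near $0$,*

$$\sigma^{2/3}\sum F(\Lambda)\to\int_0^\infty F(e^{-E})\,d(\kappa E^{2/3}).\tag{13}$$

*In particular, for fixed $0<\lambda<1$, the number of eigenvalues with $|\Lambda|\ge\lambda$ is asymptotic to $\kappa\,[\ln(1/\lambda)/\sigma]^{2/3}$.*

*Proof.* We construct a Hilbert space on which $\mathcal L$ is a self-adjoint operator plus a comparatively small Hilbert–Schmidt one. On the repeller we use analytic functions on a domain with a vertex at the neutral point, in the spirit of [5].

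Let $\Omega$ be the open rhombus with opposite vertices $0$ and $1+a$, and with angle $2\theta$ at both. Here $\theta\le\pi/8$ is small and fixed. Let $\mathcal H_+$ be the closure of the entire functions in $L^2(\partial\Omega)$. Its elements are analytic in $\Omega$, and Cauchy's formula gives

$$|\phi(z)|\le C\|\phi\|_{\mathcal H_+}\,\mathrm{dist}(z,\partial\Omega)^{-1/2}.\tag{14}$$

Put $\mathcal H_-=L^2\big((-a,0),e^{-2V/\sigma^2}dx\big)$ and $\mathcal H=\mathcal H_-\oplus\mathcal H_+$. By (14), $\mathcal H$ embeds in $L^1(I)$, while $\mathcal L$ maps $L^1(I)$ to entire functions. The nonzero eigenvalues and their multiplicities are therefore the same on $\mathcal H$ as on $L^\infty(I)$. We estimate the four blocks of $\mathcal L$.

*From $\mathcal H_-$ to $\mathcal H_-$.* This block is unitarily equivalent to (1) on $L^2(-a,0)$, where $m=e^{-y^6/2\sigma^2}$. Compare it with the self-adjoint operator $A=\sqrt m\,G\sqrt m$ on the same space, which satisfies $0\le A\le1$. We have

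$$|K-A|(x,y)\le G(x-y)\sqrt{m(y)}\,\Big(\big|\sqrt{m(x)}-\sqrt{m(y)}\big|+D(x,y)/\sigma^2\Big).$$

The Lipschitz constant of $\sqrt m$ is $O(\sigma^{-1/3})$, and $D\le3\big(y^2+(x-y)^2\big)(x-y)^2$. Squaring and integrating gives $\|K-A\|_{HS}^2=O(\sigma^{2/3})$.

*From $\mathcal H_-$ to $\mathcal H_+$.* For $x\in\partial\Omega$ and $y<0$, we have $\mathrm{Re}(x-f(y))^2\ge|x|^2/2+f(y)^2$ and $f(y)^2-2V(y)\ge y^2$. The weighted kernel is thus bounded by $C\sigma^{-1}e^{-(|x|^2+y^2)/4\sigma^2}$. Its Hilbert–Schmidt norm is $O(1)$.

*From $\mathcal H_+$ to $\mathcal H_-$.* For $x<0\le y$, we have $G(x-f(y))\le e^{-x^2/2\sigma^2}G(f(y))$. By (14), the image of a unit vector is bounded by $C\sigma^{-1/2}e^{-x^2/2\sigma^2}$. This block also has Hilbert–Schmidt norm $O(1)$.

*From $\mathcal H_+$ to $\mathcal H_+$.* With $e_0=(1+p)/2$ and $e_1=1+2a$, this block is

$$\phi\mapsto\int_0^{e_0}G(x-z)\,g'(z)\,\phi(g(z))\,dz+\frac12\int_0^{e_1}G(x-z)\,\phi\big(\tfrac{1+z}2\big)\,dz .\tag{15}$$

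Both endpoints $e_i$ exceed $1+a$.

On the sector $|\arg y|\le\theta$, the map $y(1+by^s)$ has a derivative with real part at least one, so it is injective. For bounded $y$, it multiplies $|\arg y|$ by at least $1+c|y|^s$. Hence $g$ continues analytically to a map of the sector into itself, with $|g'|\le1$. Since $g(e_0)=1/2$, for small $\theta$ we also have $|g(z)|<(1+a)/2$ when $|z|\le e_0$. For these $z$ in the sector, $g(z)\in\Omega$ unless $z=0$, and

$$\mathrm{dist}(g(z),\partial\Omega)\ge c|z|\,\big(\theta-|\arg z|+|z|^s\big).\tag{16}$$

Given $x\in\partial\Omega$, put

$$x'=\mathrm{Re}\,x+i\,\frac{|x|}{|x|+\sigma}\,\mathrm{Im}\,x,$$

so that $|x-x'|\le\sigma$. Deform each integral in (15) to the broken line $0\to x'\to e_i$. This is permitted because the endpoint singularities allowed by (14) are at most inverse square roots. Both segments have slope at most $\tan\theta$ in modulus, and along them

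$$|G(x-z)|\le C\sigma^{-1}e^{-|x-z|^2/4\sigma^2},\qquad\theta-|\arg z|\ge\frac{c\sigma}{\sigma+|x|}.$$

Let $\phi$ be a unit vector. Since $\Omega$ is convex and contains the point $1$, the point $(1+z)/2$ stays at distance at least $c|z-e_1|$ from $\partial\Omega$ along the second contour. As $|x-e_1|\ge a$, the second integral is $O(1)$.

For the first integral we use (14) and (16).

- If $|x|\le\sigma$, the distance in (16) is at least $c|z|$, and the integral is $O(\sigma^{-1/2})$.
- If $|x|>\sigma$, the distance is at least $c(\sigma+|x|^{1+s})$ on the part of the contour where $|z|\ge|x|/2$. The remaining part contributes at most $C\sigma^{-1/2}(|x|/\sigma)e^{-|x|^2/16\sigma^2}\le C|x|^{-1/2}$.

In both cases (15) is bounded by $C(\sigma+|x|^{1+s})^{-1/2}$, uniformly over unit vectors. The squared Hilbert–Schmidt norm of this block is therefore at most

$$C\int_{\partial\Omega}\frac{|dx|}{\sigma+|x|^{1+s}}\le C\sigma^{-s/(1+s)}.$$

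Adding the four blocks gives

$$\|\mathcal L-A\oplus0\|_{HS}^2\le C\sigma^{-s/(1+s)}.\tag{17}$$

We next count the eigenvalues of $A$. For $n\ge2$, in the integral for $\mathrm{Tr}\,A^n$, put $x_1=\sigma^{1/3}y$ and $x_i=x_1+\sigma u_i$. Dominated convergence gives

$$\sigma^{2/3}\,\mathrm{Tr}\,A^n\to\frac1{\sqrt{2\pi n}}\int_0^\infty e^{-ny^6/2}dy=\int_0^\infty e^{-nE}\,d(\kappa E^{2/3}).$$

The last equality holds because $2\pi\kappa E^{2/3}$ is the area of $\{y>0,\ q^2+y^6\le2E\}$. The spectrum of $A$ lies in $[0,1]$, so the Weierstrass theorem gives (13) for $A$. In particular, $\|A\|_{HS}^2=O(\sigma^{-2/3})$.

It remains to pass from $A$ to $\mathcal L$. Kahan [13] proved that the eigenvalues $\nu_j$ of a Hermitian matrix, and the eigenvalues $\Lambda_j$ of its sum with an arbitrary matrix $B$, can be paired so that $\sum|\Lambda_j-\nu_j|^2\le2\|B\|_{HS}^2$. Apply this to finite-dimensional compressions of $A\oplus0$ and $\mathcal L$. These converge in norm, so their nonzero eigenvalues converge with multiplicity. The bound on the imaginary parts then follows from (17).

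Now let $F$ be Lipschitz and vanish near $0$. By Schur's inequality $\sum|\Lambda_j|^2\le\|\mathcal L\|_{HS}^2$, and its analogue for $A$, only $O(\sigma^{-2/3})$ pairs meet the support of $F$. The Cauchy–Schwarz inequality gives

$$\Big|\sum F(\Lambda_j)-\sum F(\nu_j)\Big|\le C\sigma^{-1/3}\sigma^{-s/(2+2s)}=o(\sigma^{-2/3}),$$

because $s<2$. This proves (13) for Lipschitz $F$. All eigenvalues lie in the closed unit disc, so uniform approximation extends it to continuous $F$. The counting statement follows because the limit measure gives no mass to circles. ∎

In conclusion, the weak noise limit of this repeller is as follows.

(i) The leading eigenvalues are $1-h\mu_k+o(h)$. The scale $h$ is proportional to $\sigma^{2s/(2+s)}$ for absorbing boundaries. For natural boundaries it is set by the flatter side of the fixed point, and equals $\sigma$ when $s\le2$.

(ii) For absorbing boundaries, formula (9) describes the survival fraction at all large times. The chaotic part of the repeller affects its amplitude through $\rho$, but affects neither the crossover function nor the escape rate at leading order.

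(iii) For natural boundaries and $s<2$, the eigenvalues fill $[0,1]$ with the density (13). This proves that they rebuild the continuum, as suggested in [6].

The proofs use Gaussian noise and do not cover the billiards also studied in [6]. We make no claim about the eigenvalue density for absorbing boundaries or for $s\ge2$.

These results also suggest a way around the ambiguity raised in [6], that an exponential decay need not signal chaos. The escape rate of a hyperbolic repeller has a positive weak noise limit, with corrections in powers of $\sigma^2$ [14]. The rate found here vanishes with the noise, as a power that is fixed by the flatness of the marginal orbit.
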